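\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\VolT}{\textsc{Vol3}}
\newcommand{\bdy}{\partial}
\newcommand{\cover}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Almost no geodesic carries a positive spun triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Purcell, and Schleimer showed that the manifold \VolT\ has no positive spun triangulation along its shortest or second-shortest geodesics.
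We show that the same holds for almost every simple closed geodesic in every closed oriented hyperbolic three-manifold.
Of the roughly $e^{2L}/L$ closed geodesics of length at most $L$, at most $e^{(1+o(1))L}$ lie in the spinning locus of a positive spun triangulation.
This cannot be improved to finiteness: we construct a closed manifold with positive spun triangulations along infinitely many different geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N = \HH^3/\Gamma$ is a closed, connected, oriented hyperbolic three-manifold.
A \emph{geodesic link} $\Lambda \subset N$ is a finite disjoint union of simple closed geodesics.
A \emph{positive spun triangulation} of $(N,\Lambda)$ expresses the incomplete hyperbolic manifold $N - \Lambda$ as finitely many ideal tetrahedra of positive volume, glued isometrically along their faces.
When $\Lambda$ is connected this is the notion studied in~\cite{FPS}.
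We call $\gamma$ a \emph{spinning geodesic} if it is a component of some link $\Lambda$ for which $(N,\Lambda)$ has a positive spun triangulation.

Our main result says that spinning geodesics are rare.

\begin{theorem}\label{Thm:Main}
For every $N$ and every $\epsilon > 0$ there is a constant $C$ such that, for all $L$, the manifold $N$ has at most $Ce^{(1+\epsilon)L}$ spinning geodesics of length at most $L$.
\end{theorem}

The number of primitive closed geodesics of length at most $L$ is comparable to $e^{2L}/L$, by the prime geodesic theorem~\cite{Margulis}.
Han and Yang~\cite[Theorem~1.1]{HanYang} prove that the proportion of these that are simple tends to one.
This gives the following.

\begin{corollary}\label{Cor:Generic}
Fix $N$ and $\epsilon>0$.
Among the simple closed geodesics $\gamma$ of length at most $L$, the proportion for which $(N,\gamma)$ has a positive spun triangulation is $O(e^{-(1-\epsilon)L})$.
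In particular, every $N$ contains infinitely many simple closed geodesics along which it has no positive spun triangulation. \qed
\end{corollary}

It is natural to guess that each $N$ has only finitely many spinning geodesics.
This is false, even if we only allow connected links.

\begin{theorem}\label{Thm:Infinite}
There are a manifold $N$ and a constant $c>0$ with the following property.
For all large $L$, there are at least $cL^2$ simple closed geodesics $\gamma$ of length at most $L$ for which $(N,\gamma)$ has a positive spun triangulation.
\end{theorem}

Finally, the two examples of~\cite{FPS} cannot be repaired by spinning along additional geodesics, or by passing to a cover.

\begin{theorem}\label{Thm:Covers}
Let $\gamma \subset \VolT$ be the core of the filling $\mathtt{m007}(3,1)$ or of the filling $\mathtt{m010}(-1,2)$.
Suppose that $N \to \VolT$ is a finite cover and that $\Lambda \subset N$ is a geodesic link containing the preimage of $\gamma$.
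Then $(N,\Lambda)$ has no positive spun triangulation.
\end{theorem}

\subsection{History and context}

Spun triangulations go back to Thurston~\cite{Thurston}.
Choi~\cite{Choi} found a cone manifold that has no positive one.
Using her work, Futer, Purcell, and Schleimer~\cite[Theorem~1.1]{FPS} gave the first examples among closed manifolds.
Their theorem is the case $N = \VolT$, $\Lambda = \gamma$ of Theorem~\ref{Thm:Covers}; the two cores are a shortest and a second-shortest geodesic.
They also report numerical evidence for 271 pairs in all.
Their obstruction applies only when a certain complex derivative happens to be real, and it is checked one pair at a time.
We know of no earlier infinite family.
For cusped manifolds, by contrast, a recent preprint of Ge~\cite{Ge} shows that positive ideal triangulations always exist.

Futer, Purcell, and Schleimer conjecture that \VolT\ has no positive spun triangulation along any simple closed geodesic, and they trace the question to Hodgson, Weeks, and Trnkova.
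Luo, Goerner, and Trnkova~\cite{LGT} have announced this for triangulations of complexity at most six.
Corollary~\ref{Cor:Generic} proves the conjecture for all but an exponentially small proportion of geodesics.
We do not prove the full conjecture, and we do not know whether the exponent in Theorem~\ref{Thm:Main} is optimal.

Theorem~\ref{Thm:Main} is in the spirit of the Birman--Series theorem on simple geodesics in surfaces~\cite{BirmanSeries}, and of Zeghib's theorem that $N$ has no continuous foliation by geodesics~\cite{Zeghib}.
Its proof uses neither gluing equations nor computation.
We find configurations of six lines that cannot all be edges of one triangulation.
We then show that any invariant set of geodesics with entropy greater than one contains such a configuration.

The proof of Theorem~\ref{Thm:Infinite} twists the convex hull construction of Epstein and Penner~\cite{EP} by a cohomology class.
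It applies to geodesics that are maximally stretched by that class; for this notion see~\cite{GK, DU}.

\section{Background and tools}

\subsection{Tessellations}

Suppose that $\calT$ is a positive spun triangulation of $(N,\Lambda)$.
Let $\cover\Lambda \subset \HH^3$ be the preimage of $\Lambda$.
Lifting $\calT$ partitions $\HH^3 - \cover\Lambda$ into \emph{cells}: edges, open ideal triangles, and open ideal tetrahedra.
The partition is locally finite on $\HH^3 - \cover\Lambda$, and the faces of a cell are again cells.
Thus if $x$ lies in the cell $\sigma$, then every cell meeting a small enough neighbourhood of $x$ has $\sigma$ in its closure.
By a \emph{tessellation} we mean the image of such a partition under an isometry of $\HH^3$.

\begin{lemma}\label{Lem:Limit}
Every component $c$ of $\cover\Lambda$ is a limit of edges.
\end{lemma}

\begin{proof}
Pick $x \in c$, and pick points $x_n \to x$ lying in closed tetrahedra $t_n$.
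No closed tetrahedron contains $x$.
So we may assume that $t_n = g_n t$, with the $g_n \in \Gamma$ distinct.
The points $g_n^{-1}x_n$ leave every compact subset of $t$, so their distance to the edges of $t$ tends to zero.
Hence some sequence of distinct edges converges to a line through $x$.
By local finiteness this line lies in $\cover\Lambda$, so it equals $c$.
\end{proof}

\subsection{Stretched Klein models}\label{Sec:Klein}

We use coordinates $(\zeta,s)$ on $\CC\times\RR$, and call $s$ the \emph{height}.
For $\epsilon>0$ the ellipsoid
\[
\Omega_\epsilon = \{ (\zeta,s) : \epsilon^2|\zeta|^2 < s(1-s) \}
\]
is an affine image of the Klein model.
In it, the cells of a tessellation are open Euclidean simplices with vertices on $\bdy\Omega_\epsilon$.
As $\epsilon \to 0$, these ellipsoids exhaust the slab $0<s<1$.

We identify upper half-space with $\Omega_\epsilon$ by the isometry with boundary map
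\[
z \longmapsto \left( \frac{z}{\epsilon(1+|z|^2)},\ \frac{|z|^2}{1+|z|^2} \right).
\]
For $A,B \in \CC$, let $\ell(B,A)$ be the segment from $(B,0)$ to $(A,1)$.
Segments are said to converge when their endpoints do.
Suppose that $\epsilon_n \to 0$, $A_n \to A$, and $B_n \to B$.
By the formula above, the geodesic from $\epsilon_n B_n$ to $1/(\epsilon_n \bar A_n)$, viewed in $\Omega_{\epsilon_n}$, converges to $\ell(B,A)$.

\subsection{Entropy and dimension}

Let $f$ be the time-one map of the geodesic flow on $T^1N$.
Its strong stable and strong unstable leaves are horospheres, injectively immersed in $T^1N$.
We give them their Euclidean metrics.
Then $f$ acts on them by similarities, with ratios $e^{-1}$ and $e$ respectively.
In particular, the non-zero Lyapunov exponents are $\pm1$.
So the entropy formula of Ledrappier and Young~\cite{LY}, applied to $f$ and $f^{-1}$, takes the following form.

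\begin{theorem}\label{Thm:LY}
Suppose that $\nu$ is an ergodic $f$--invariant probability measure with entropy $h$.
Let $\nu_x^s$ and $\nu_x^u$ be its conditional measures for measurable partitions subordinate to the strong stable and strong unstable foliations.
Then, for almost every $x$, both measures have pointwise dimension $h$ at $x$.
Consequently, for almost every $x$, both vanish on all sets of Hausdorff dimension less than $h$.
\end{theorem}

\section{Counting spinning geodesics}

For a positive spun triangulation $\calT$ of $N$, along any link, let $X(\calT) \subset T^1N$ be the closure of the set of unit vectors tangent to edges.
Let $\calX$ be the closure of the family of all sets $X(\calT)$ in the Hausdorff topology.
Let $E$ be the union of the members of $\calX$.
Then $E$ is compact and flow invariant.
By Lemma~\ref{Lem:Limit} it contains the unit vectors tangent to every spinning geodesic.
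We may assume that it is non-empty.

\begin{proposition}\label{Prop:Entropy}
The topological entropy of $f$ on $E$ is at most one.
\end{proposition}

The proof takes three lemmas.
The first two produce a forbidden configuration of edges.
The third finds this configuration when the entropy exceeds one.

\begin{lemma}\label{Lem:Directions}
Suppose that $\calA\subset\CC$ has Hausdorff dimension greater than one.
Then there is a point $A \in \calA$ such that the directions of the vectors $A'-A$, for $A' \in \calA - \{A\}$, are dense in the circle.
\end{lemma}

\begin{proof}
For an open arc $I$ of directions, let $\calA_I$ be the set of $A \in \calA$ for which no such vector has direction in $I$.
Differences of points of $\calA_I$ have directions outside $I \cup -I$.
So projection to a line, parallel to the middle direction of $I$, is bi-Lipschitz on $\calA_I$.
Thus $\calA_I$ has dimension at most one.
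As $I$ runs over a countable basis of arcs, these sets cannot cover $\calA$.
\end{proof}

\begin{lemma}\label{Lem:Blocking}
Suppose that $\calA\subset\CC$ has Hausdorff dimension greater than one.
Suppose that $B_0,B_1,B_2 \in \CC$ are not collinear.
Then there are six segments of the form $\ell(B_j,A')$, with $A' \in \calA$, that have the following property.
There is no sequence of tessellations $\calT_n$ of $\Omega_{\epsilon_n}$, with $\epsilon_n\to0$, such that each of the six is a limit of edges $e_n$ of $\calT_n$.
\end{lemma}

\begin{proof}
\emph{Step 1: the segments.}
Take $A$ as in Lemma~\ref{Lem:Directions} and set $p = (A,1)$.
Central projection from $p$ to the plane $s=0$ sends the point of $\ell(B,A')$ at height $s<1$ to
\[
B + \frac{s}{1-s}\,(A'-A).
\]
So the segment projects to the ray from $B$ in the direction $A'-A$.

Choose $A_1,A_2 \in \calA - \{A\}$ so that the projections of $\ell_1 = \ell(B_1,A_1)$ and $\ell_2 = \ell(B_1,A_2)$ bound a thin open sector containing $B_0$.
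Choose $\ell_3 = \ell(B_2,A_3)$ and $\ell_4 = \ell(B_2,A_4)$ in the same way.
The $B_j$ are not collinear.
So, if the sectors are thin enough, they meet in a bounded open convex quadrilateral $Q$ that contains $B_0$ and whose closure misses $B_1$ and $B_2$.
Each side of $Q$ is the projection of a compact piece of some $\ell_i$, lying in the open slab.

Our six segments are $\ell_1,\dots,\ell_4$, together with $\ell(B_0,A)$ and $\ell(B_1,A)$.
Suppose, for a contradiction, that the tessellations $\calT_n$ exist.

\smallskip
\emph{Step 2: constants.}
Suppose that $x$ is a point near $p$, and that $L_i$ is a line near the line containing $\ell_i$, for $i = 1,\dots,4$.
The four planes spanned by $x$ and the $L_i$ bound an open convex cone $C(x)$ with apex $x$.
It varies continuously with the data, and is close to the infinite cone from $p$ over $Q$.
Hence there are constants $R>0$ and $0<a<1/4$, an open ball $O \subset \{s>1/2\}$ centred at $p$, and neighbourhoods of the four lines, on which the following hold.
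\begin{enumerate}
\item[(a)] Points of $\overline{C(x)}$ with $s \geq 0$ satisfy $|\zeta|\leq R$ and $s \leq s(x)$.
\item[(b)] Every ray from $x$ in $\bdy C(x)$ meets some $L_i$ at a height in $[2a,1-2a]$.
\item[(c)] The cone $C(x)$ contains a fixed neighbourhood of $(B_0,0)$ and misses a fixed neighbourhood of $(B_1,0)$.
\end{enumerate}
Choose $0<\eta<1/4$ so that $U = O\cap\{s<1-\eta\}$ meets both $\ell(B_0,A)$ and $\ell(B_1,A)$.
Call a point \emph{low} if $s<a$ and \emph{high} if $s>1-\eta$.

Now fix $n$ so large that the following hold for $\Omega = \Omega_{\epsilon_n}$ and $\calT_n$.
\begin{itemize}
\item The ellipsoid $\Omega$ contains $U$ and $\{|\zeta|\leq R,\ 2a\leq s\leq 1-2a\}$.
\item Every point of $\bdy\Omega$ with $|\zeta|\leq 2R/a$ is low or high.
\item There are four edges whose lines $L_i$ lie in the chosen neighbourhoods.
\item For $j = 0,1$ there is an edge $e^j$ that meets $U$ and has a low endpoint in the neighbourhood of $(B_j,0)$ given in (c).
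\end{itemize}
We use these $L_i$ to define $C(x)$.
Note that the meeting points in (b) now lie on edges.

\smallskip
\emph{Step 3: trapping vertices.}
Let $U'$ be the set of points of $U$ that lie in open triangles or open tetrahedra.
It is the complement of countably many lines in a convex open set, so it is connected.
For $x \in U'$ let $\sigma_x$ be the cell containing $x$, and let $\bar\sigma_x$ be its Euclidean closure.
If $y \in \bar\sigma_x$, then the half-open segment $[x,y)$ lies in $\sigma_x$, and so meets no edge.
If also $y \in \bdy C(x) - \{x\}$, then the ray from $x$ reaches $y$ no later than the point given by (b).
Since height does not increase along this ray, we deduce that
\begin{equation}\label{Eqn:Wall}
s(y)\geq 2a \quad \text{for all } y \in \bar\sigma_x\cap\bdy C(x).
\end{equation}

Call $x\in U'$ \emph{good} if some vertex $b$ of $\sigma_x$ lies in $C(x)$.
By (a), any vertex in $C(x)$ has $|\zeta| \leq R$ and is not high; so it is low.

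We claim that if $x$ is good, then every vertex $v$ of $\sigma_x$ is high or lies in $C(x)$.
Suppose that $v\notin C(x)$.
Then $y = (1-t)b+tv$ lies in $\bdy C(x)$ for some $t \in (0,1]$.
By~\eqref{Eqn:Wall} we have $2a \leq s(y) \leq a+t$, so $t\geq a$.
By (a) we have $t|\zeta(v)| \leq 2R$, so $|\zeta(v)|\leq 2R/a$.
Thus $v$ is low or high.
It is not low, because $b$ is low and $y$ is not.
This proves the claim.

\smallskip
\emph{Step 4: connectedness.}
If $x'$ is close to $x$, then every vertex of $\sigma_x$ is a vertex of $\sigma_{x'}$.
It follows that the good points form an open subset of $U'$.
Suppose next that good points $x_k$ converge to $x\in U'$.
As $s(x)<1-\eta$, some vertex $b$ of $\sigma_x$ is not high.
By the claim, $b \in C(x_k)$ for all large $k$.
So $b$ is low and lies in $\overline{C(x)}$.
By~\eqref{Eqn:Wall} it lies in $C(x)$.
Thus the good points also form a closed subset of $U'$.

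Finally, suppose that $x\in U'$ is close to a point of $e^j \cap U$.
Then the low endpoint of $e^j$ is a vertex of $\sigma_x$.
For $j=0$, property (c) shows that $x$ is good.
For $j=1$, property (c) and the claim show that $x$ is not good.
This contradicts the connectedness of $U'$.
\end{proof}

\begin{lemma}\label{Lem:Product}
Suppose that $X \subset T^1N$ is compact and flow invariant.
Suppose that it supports an ergodic $f$--invariant probability measure $\nu$ with entropy greater than one.
Then there are
\begin{itemize}
\item a set $\calA \subset \CC$ of Hausdorff dimension greater than one,
\item non-collinear points $B_0,B_1,B_2\in\CC$, and
\item isometries $\iota_n \colon \HH^3\to\Omega_{\epsilon_n}$ with $\epsilon_n\to0$
\end{itemize}
with the following property.
For every $A\in\calA$ and every $j$, the segment $\ell(B_j,A)$ is a limit of lines $\iota_n(c_n)$, where each $c_n$ is a lift of a geodesic in $X$.
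\end{lemma}

\begin{proof}
For $x \in X$, let $Y(x)$ be the intersection of $X$ with the closed unit disc about $x$ in its strong unstable leaf.
For almost every $x$ we have $\nu^u_x(Y(x))>0$, and so $\dim Y(x)>1$ by Theorem~\ref{Thm:LY}.
The map $Y$, from $X$ to the space of compact subsets of $T^1N$, is upper semicontinuous and hence Borel.
Lusin's theorem gives a compact set $K\subset X$, with $\nu(K)>3/4$, on which $Y$ is continuous and $\dim Y>1$.

Consider the probability measure on triples
\[
\hat\nu = \int \nu_x^s\times\nu_x^s\times\nu_x^s \, d\nu(x).
\]
By Theorem~\ref{Thm:LY}, almost every $\nu^s_x$ vanishes on straight lines.
So $\hat\nu$--almost every triple is a non-degenerate triangle in a strong stable leaf.
All three marginals of $\hat\nu$ equal $\nu$.
So, for each integer $T$, the triples that $f^T$ carries into $K$ have measure at least $1/4$.
The same bound therefore holds for the triples carried into $K$ for infinitely many $T>0$.

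We thus find a non-degenerate triangle $(y^0,y^1,y^2)$ in a strong stable leaf, and integers $T_n\to\infty$, such that all of the points $x_n^j = f^{T_n}(y^j)$ lie in $K$.
Pass to a subsequence so that $x^0_n\to x\in K$.
Then $x_n^j\to x$ for each $j$, and hence
\begin{equation}\label{Eqn:Slices}
Y(x_n^j)\to Y(x).
\end{equation}

Choose upper half-space coordinates so that $x$ lifts to the upward unit vector $\tilde x$ at height one above $0$.
Choose lifts $\tilde x^j_n\to\tilde x$, and isometries $k_n\to\mathrm{id}$ with $k_n\tilde x^0_n=\tilde x$.
For large $n$ the three lifts lie in one strong stable leaf.
So $k_n\tilde x_n^j$ is the upward unit vector at height one above some $b_n^j \in \CC$, with $b_n^0=0$.
The points $B_n^j = e^{T_n}b_n^j$ form a triangle congruent to $(y^0,y^1,y^2)$.
After passing to a further subsequence, they converge to non-collinear points $B_j$.

Each vector in the strong unstable leaf of $\tilde x$ has forward endpoint $1/\bar A$ for some $A \in \CC$.
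Inversion in the unit sphere shows that $A$ is an isometric coordinate on this leaf.
Let $\calA\subset\CC$ correspond to $Y(x)$.
Then $\dim \calA > 1$.

Fix $A\in\calA$ and $j$.
By~\eqref{Eqn:Slices} there are lifts $c_n$ of geodesics in $X$ such that $k_nc_n$ runs from $b_n^j$ to $1/\bar A_n$, with $A_n\to A$.
Set $\epsilon_n=e^{-T_n/2}$.
The dilation $z\mapsto z/\epsilon_n$ moves these endpoints to $\epsilon_nB_n^j$ and $1/(\epsilon_n\bar A_n)$.
Let $\iota_n$ be $k_n$, followed by this dilation, followed by the identification with $\Omega_{\epsilon_n}$ from Section~\ref{Sec:Klein}.
Then $\iota_n(c_n) \to \ell(B_j,A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Entropy}]
Suppose not.
By the variational principle, $E$ supports an ergodic measure $\nu$ with entropy greater than one.
Some point of the support of $\nu$ has dense orbit in that support.
This point lies in some $X\in\calX$, so $X$ supports $\nu$.

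Apply Lemma~\ref{Lem:Product} to $X$, and take the six segments that Lemma~\ref{Lem:Blocking} assigns to $\calA$ and the $B_j$.
For each $n$ we obtain six lifts of geodesics in $X$.
Since $X$ is a Hausdorff limit of sets $X(\calT)$, these six lines can be approximated as closely as we like by edges of a single lifted triangulation.
Let $\calT_n$ be the image under $\iota_n$ of such a lift, chosen so that the endpoints in $\bdy\Omega_{\epsilon_n}$ are correct to within $1/n$.
The sequence $\calT_n$ contradicts Lemma~\ref{Lem:Blocking}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Fix $\delta>0$ much smaller than the injectivity radius of $N$.
Suppose that two closed geodesics have lengths that are at most $L$ and differ by at most $\delta$.
If their tangent vectors stay within $\delta$ of each other for time $L$, then they are freely homotopic, hence equal.
So the number of spinning geodesics of length at most $L$ is bounded by $1 + L/\delta$ times the largest size of an $(L,\delta)$--separated subset of $E$.
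By Proposition~\ref{Prop:Entropy}, that size is $O(e^{(1+\epsilon/2)L})$.
\end{proof}

\section{Further results}

\subsection{A twisted convex hull construction}

By a \emph{closed Lipschitz one-form} we mean a family of locally defined Lipschitz functions, its \emph{primitives}, whose differences are locally constant.

\begin{definition}
A closed Lipschitz one-form \emph{calibrates} an oriented simple closed geodesic $\gamma$ if its primitives increase with unit speed along $\gamma$, and have Lipschitz constant less than one near each point off $\gamma$.
\end{definition}

\begin{proposition}\label{Prop:Hull}
Suppose that $\gamma\subset N$ is calibrated.
Then $N-\gamma$ decomposes into finitely many convex ideal polyhedra, glued face to face.
If $\Gamma$ is bi-orderable, then $(N,\gamma)$ has a positive spun triangulation.
\end{proposition}

The subdivision theorem of Ge~\cite[Theorem~5.2]{Ge} removes the orderability hypothesis, but we will not need this.

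\begin{proof}
The form lifts to a $1$--Lipschitz function $F \colon \HH^3\to\RR$, and $F\circ g-F$ is constant for each $g\in\Gamma$.
Let $c$ be a lift of $\gamma$, with endpoints $c^\pm$.
Let $b_c$ be the Busemann function at $c^+$ that agrees with $-F$ on $c$.
Set $D_c=b_c+F$ and $D=\inf_c D_c$.

Define the \emph{loss} of an oriented geodesic segment to be its length minus the increase of $F$ along it.
Loss is non-negative and additive, so it is also defined for rays.
The ray from $x$ to $c^+$ is asymptotic to $c$, so its loss equals $D_c(x)$.
Thus $D$ is non-negative, Lipschitz, and $\Gamma$--invariant; hence it is bounded.

Choose $\rho>0$ so that the closed $2\rho$--neighbourhoods of the lifts are disjoint.
By compactness, loss accrues at a definite rate outside the $\rho$--neighbourhoods.
So any passage between distance $\rho$ and distance $2\rho$ from a lift costs at least some $\kappa>0$.
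It follows that a ray of finite loss eventually stays near a single lift $c$, and so ends at $c^+$.
Likewise, a ray $r$ with $F(r(t))\leq -t+O(1)$ ends at some $c^-$.

\smallskip
\emph{Step 1: finiteness.}
We claim that, for each $x$, only finitely many lifts $c$ have $D_c(x)<D(x)+\kappa/2$.
Suppose instead that $c_n$ are distinct such lifts.
We may assume that the rays $r_n$ from $x$ to $c_n^+$ converge to a ray $r$.
This has finite loss, so it ends at some $c^+$.
Fix a large $T$.
For large $n$, the point $r_n(T)$ is within $\rho$ of $c$ and $c_n\neq c$; so $r_n$ loses at least $\kappa$ after time $T$.
Letting $n$ and then $T$ tend to infinity gives $\liminf D_{c_n}(x)\geq D_c(x)+\kappa$, a contradiction.

We now work in the hyperboloid model.
There are future null vectors $v_c$ such that the linear function $l_c(y)=-\langle y,v_c\rangle$ restricts to $e^{b_c}$ on $\HH^3$.
Define $u=\inf_c l_c$ on the closed future cone.
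This is upper semicontinuous, and $\log u=D-F$ on $\HH^3$.
By the claim, near each timelike $y$ the function $u$ is the minimum of finitely many $l_c$.
Let $V(y)$ be the set of lifts with $l_c(y)=u(y)$.
Let $P(y) \subset \HH^3$ be the convex hull of $\{c^+ : c\in V(y)\}$.
Since $V(gy)=gV(y)$ and $N$ is compact, there are finitely many $\Gamma$--orbits of sets $P(y)$.

Set $\delta=\min(\rho,\kappa/2)$.
Within distance $\delta$ of $c$ we have $D_c\leq\kappa\leq D_{c'}$ for all $c'\neq c$; so $u=l_c$ there.
Let $w_c$ be the null vector representing $c^-$ with $l_c(w_c)=1$.
Taking a limit along $c$ gives $l_{c'}(w_c)\geq1$ for all $c'$.
Thus $u(w_c) = l_c(w_c)$.

\smallskip
\emph{Step 2: the sets $P(y)$ meet in common faces and miss the lifts.}
Scale timelike vectors $y$ and $y'$ so that $u(y)=u(y')=1$.
The linear function $\langle\,\cdot\,,y-y'\rangle$ is non-negative on $v_c$ for $c\in V(y)$, and non-positive for $c\in V(y')$.
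Among these it vanishes exactly when $c \in V(y)\cap V(y')$.
So $P(y)\cap P(y')$ is a face of both.

Suppose that $x\in c\cap P(y)$.
Write $x=\alpha v_c+\beta w_c=\sum_{c'\in V(y)}t_{c'}v_{c'}$, with $\alpha,\beta>0$ and $t_{c'}\geq0$.
Then
\[
\sum t_{c'}=-\langle x,y\rangle>\alpha=-\langle x,w_c\rangle\geq\sum t_{c'},
\]
which is absurd.

\smallskip
\emph{Step 3: every point $x$ off the lifts lies in some $P(y)$.}
Let $\Sigma$ be the compact ball cut from the closed future cone by the hyperplane $-\langle x,\cdot\,\rangle=1$.
Let $y$ maximise $u$ on $\Sigma$; so $u(y)>0$.

Suppose that $y$ is null.
The unit speed ray $r(t)=e^{-t}x+(\sinh t)\,y$ satisfies $u(r(t))\geq(\sinh t)\,u(y)$.
So $F(r(t))\leq-t+O(1)$, and $y$ is a multiple of some $w_c$.
Every segment from $y$ to an interior point of $\Sigma$ represents a ray asymptotic to $c$.
So $u=l_c$ on an initial part of it.
Hence $y$ maximises the linear function $l_c$ on $\Sigma$.
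But that maximum is attained only at the point antipodal to $c^+$, as seen from $x$.
So $x\in c$, a contradiction.

Thus $y$ is an interior maximum of $\min_{c\in V(y)}l_c$ on $\Sigma$.
It follows that some convex combination of these $l_c$ is constant on $\Sigma$.
The same combination of the $v_c$ is a positive multiple of $x$.
That is, $x\in P(y)$.

\smallskip
\emph{Step 4: conclusion.}
The tips of $P(y)$ are asymptotic to lifts of $\gamma$.
So removing any open metric neighbourhood of the union of the lifts leaves a compact part of $P(y)$.
As there are finitely many orbits, the sets $P(y)$ are locally finite off the lifts.
Hence the three-dimensional ones tile the complement of the lifts.
Their stabilisers are finite, hence trivial.
This gives the decomposition.

Now suppose that $\Gamma$ has a bi-invariant order.
Label each lift $c$ by the generator of its stabiliser that translates towards $c^+$.
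The order is invariant under conjugation, so we obtain a $\Gamma$--invariant total order on the vertices.
As in~\cite{LST}, we cone each face from its least vertex, and then cone each polyhedron from its least vertex.
This gives a $\Gamma$--invariant subdivision into ideal tetrahedra of positive volume.
\end{proof}

\subsection{Infinitely many spinning geodesics}

The next lemma is closely related to the work of McShane and Rivin~\cite{McShaneRivin} on the stable norm of a punctured torus.

\begin{lemma}\label{Lem:Torus}
Suppose that $S$ is a hyperbolic one-holed torus with geodesic boundary.
Then every non-separating simple closed geodesic $\gamma \subset S$ is calibrated in $S$.
\end{lemma}

\begin{proof}
Let $2k$ be the length of $\gamma$.
Cutting along $\gamma$ gives a pair of pants with boundary components $\gamma_1$, $\gamma_2$, and $\bdy S$.
This is the union of a right-angled hexagon $H \subset \HH^2$ and its mirror image.
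Let $d_0$ be the distance to the line containing the seam of $H$ from $\gamma_1$ to $\gamma_2$.
For $i = 1,2$, let $d_i$ be the distance to the line containing the seam from $\gamma_i$ to $\bdy S$.
The side $\gamma_i\cap H$ has length $k$, and is the common perpendicular of the lines $d_0=0$ and $d_i=0$.
On $H$ define
\[
\theta=\tfrac12\min(k,d_0)+\tfrac12\max(0,\,k-d_1,\,k-d_2).
\]
This is $1$--Lipschitz, equals $0$ on the first seam, and equals $k$ on the other two.
So it has unit speed along each $\gamma_i \cap H$.
The unit vectors $\nabla d_0$ and $-\nabla d_i$ agree only on $\gamma_i$.
So $\theta$ has Lipschitz constant less than one near each point off $\gamma_1\cup\gamma_2$.

Using $-\theta$ on the mirror hexagon gives a map from the pants to $\RR/2k\ZZ$ that is an isometry on each $\gamma_i$.
It has degree zero on $\bdy S$, so it has opposite degrees on $\gamma_1$ and $\gamma_2$ with their boundary orientations.
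After regluing, the two values along $\gamma$ therefore differ by a constant.
So $d\theta$ is the desired form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Infinite}]
Let $W$ be the reflection group of the right-angled dodecahedron.
Its commutator subgroup $W'$ consists of the words in which each generator occurs an even number of times.
We recall why $W'$ embeds in the corresponding right-angled Artin group.
Give the successive occurrences of each generator the exponents $+1,-1,+1,\dots$.
This respects the relations of $W$, defines a homomorphism on $W'$, and is inverted by the natural map from the Artin group to $W$.
Right-angled Artin groups are bi-orderable~\cite{DT}; hence so is $W'$.

\smallskip
\emph{The manifold.}
We follow Scott~\cite{Scott}; see~\cite{ALR} for dimension three.
The stabiliser in $W'$ of a reflection plane contains a closed orientable surface group.
So it contains a Fuchsian group $\pi$ whose convex core $S=\cover S/\pi$ is a one-holed torus.
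Let $\cover P$ be the intersection of all half-spaces that are bounded by reflection planes and contain the $R$--neighbourhood of $\cover S$.
This is a convex union of dodecahedra, and it lies within bounded distance of $\cover S$.
So $P=\cover P/\pi$ is a compact hyperbolic manifold with right-angled corners, containing $S$ in its interior.

For large $R$, the nearest point projection to $\cover S$ of any face of $\cover P$ has diameter less than the shortest translation length in $\pi$.
So each face is disjoint from its non-trivial translates.
Thus the faces $f_1,\dots,f_m$ of $P$ are embedded polygons.

Take a copy $P_I$ of $P$ for each subset $I\subset\{1,\dots,m\}$.
For $i\notin I$, glue $P_I$ to $P_{I\cup\{i\}}$ by the identity on $f_i$.
The result is a closed, connected, orientable hyperbolic manifold $N = \HH^3/\Gamma$, with $\Gamma<W$.
A generic loop in $N$ crosses the copies of each $f_i$ an even number of times, and folds to a loop in $P$.
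Since $\pi<W'$, it follows that $\Gamma<W'$.
So $\Gamma$ is bi-orderable.

\smallskip
\emph{The calibration.}
Suppose that $\gamma\subset S$ is a non-separating simple closed geodesic.
Let $\omega$ be the pullback, under nearest point projection $P\to S$, of the form given by Lemma~\ref{Lem:Torus}.
This projection is $1$--Lipschitz, and is locally strictly contracting off $S$.
So $\omega$ calibrates $\gamma$ in $P$.

As $f_i$ is a disc disjoint from $S$, there is a Lipschitz function $h_i$ on $P$ that vanishes near $S$ and is a primitive of $\omega$ near $f_i$.
For $t>0$, equip $P_I$ with the form
\[
\omega_I=\omega-t\sum_{i\in I}(\omega-dh_i).
\]
The forms $\omega_I$ and $\omega_{I\cup\{i\}}$ agree near $f_i$.
So they assemble into a closed Lipschitz one-form on $N$.
On $P_\emptyset$ this is $\omega$.
On any other $P_I$ it equals $(1-t|I|)\,\omega$ on a fixed neighbourhood of $S$.
Outside that neighbourhood, the local Lipschitz constants of $\omega$ are uniformly less than one.
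So, for small $t$, the assembled form calibrates the copy of $\gamma$ in $P_\emptyset$.
By Proposition~\ref{Prop:Hull}, the pair $(N,\gamma)$ has a positive spun triangulation.

Finally, each coprime pair $\pm(p,q)$ determines a different non-separating simple closed geodesic in $S$, of length $O(|p|+|q|)$.
This gives the quadratic lower bound.
\end{proof}

\subsection{Links and covers of \VolT}

We use the notation of~\cite{FPS}: for a slope $r$, the functions $h(r)$ and $H(r)$ on the shape variety are its holonomy and log holonomy.
We need the following theorem of Choi~\cite[Corollary~4.14]{Choi}.
At a positive point the shape variety is smooth, and for any choice of one slope $r_j$ on each cusp, the differentials $dH(r_j)$ form a basis of the cotangent space.

\begin{proof}[Proof of Theorem~\ref{Thm:Covers}]
By~\cite[Section~3]{FPS}, the shape variety of the census triangulation of $\VolT-\gamma$ is a smooth curve.
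Moreover, there is a slope $r$ with $dH(r)=0$ at the points giving \VolT.
We first check that $dH$ does not vanish on every slope there.
The equations used below are from that section.

For \texttt{m007} we have $xz=y$ and $x+z=2y$ at these points, and the tangent line is annihilated by $(z,2,x)$ and $(1,1,1)$.
So $(2-x,\,x-z,\,z-2)$ is a tangent vector.
Since $h(\mu+\lambda)=x/z$, the value of $dH(\mu+\lambda)$ on it is $2(x+z)/(xz)-2=2$.

For \texttt{m010}, put $q=xz$.
The curve is $q^2+q+x+z=0$, the points satisfy $q^2=-3$, and the edge equations give $h(\lambda)=(z-1)/(x-1)$.
On the tangent vector $(\dot x,\dot z)=((2q+1)x+1,\,-(2q+1)z-1)$, the value of $dH(\lambda)$ is
\[
\frac{20+4q}{(x-1)(z-1)}\neq0.
\]

In either case, a local parameter $t$ on the curve gives a holomorphic family of representations of $\pi_1(\VolT-\gamma)$.
Pull these back to representations $\rho_t$ of $\pi_1(N-\Lambda)$, where $\rho_0$ is the holonomy of the metric on $N - \Lambda$.

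Suppose that $\calT$ is a positive spun triangulation of $(N,\Lambda)$.
For small $t$, the image under $\rho_t$ of each peripheral subgroup is abelian and contains a loxodromic element.
So its two fixed points vary holomorphically.
We move each developed vertex of $\calT$ with the corresponding fixed point.
Taking cross-ratios gives a holomorphic path in the shape variety of $\calT$, through a positive point.

On a cusp lying over $\gamma$, the derivative of $H$ along this path is, up to sign, the pullback of the derivative downstairs.
So it is not identically zero, but it vanishes on a slope covering $r$.
On any other cusp, the meridian lies in the kernel of every $\rho_t$, so the derivative vanishes on the meridian.
By Choi's theorem, the path has zero velocity at $t=0$.
Then the derivative of $H$ vanishes on every slope of every cusp, a contradiction.
\end{proof}

\end{document}
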